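\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\D}{\mathcal D}

\title{Ruling out ballistic heat transport in deterministic Hamiltonian chains of locally confined particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that energy transport is slower than ballistic in a class of interacting Hamiltonian chains, without using noise, disorder, or a weak coupling limit. The class contains several models introduced to study Fourier's law, including hard particles in overlapping cells and the ball--piston chain. At every temperature, the variance per site of the time-integrated energy current is at most $Ct^2/\log t$, uniformly in the length of the chain. The energy Drude weight therefore vanishes, and so does the linear response of the long-time heat current between two half-chains. The proof uses particles that are temporarily out of reach of their neighbors. Each time scale on which this occurs gives a decomposition of the current into a time derivative and a remainder. No single remainder is small, but a partial time reversal shows that they are mutually orthogonal. For a family of weakly confined oscillators the same argument gives a finite upper bound on the Green--Kubo conductivity.
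\end{abstract}

\section{\label{sec: intro}Introduction}

In a chain of interacting particles pinned to a substrate, energy is expected to spread diffusively. Deriving this from Hamilton's equations is a long-standing problem of statistical mechanics \cite{BLR}, and even much weaker statements have been hard to obtain. Let $e_x$ be the energy at site $x$ of a chain of $N$ particles in equilibrium at inverse temperature $\beta$. The spreading of energy is measured by
\beq
\sigma^2(t)=\limsup_{N\to\infty}\frac1N\,\E\bigg[\Big(\sum_{x=1}^N x\,\big[e_x(t)-e_x(0)\big]\Big)^2\bigg],
\label{eq: sigma}
\eeq
where the sum is the time integral of the total energy current. Fourier's law predicts that $\sigma^2$ grows linearly, and the Green--Kubo conductivity is the limit of $\beta^2\sigma^2(t)/2t$. General arguments give only $\sigma^2(t)=O(t^2)$. The limit of $\sigma^2(t)/t^2$ is called the \emph{Drude weight}, and transport is \emph{ballistic} when this weight is positive, as in the harmonic chain.

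The first question is therefore whether the Drude weight is zero. It is positive exactly when the current overlaps an extensive conserved quantity, which need not be local \cite{Mazur,Spohn,Doyon}, and such quantities are difficult to exclude. The difficulty can be removed by adding noise \cite{OVY,BO} or an external chaotic force \cite{CLO}. For autonomous dynamics there are results in weak coupling limits \cite{DL,DRH}, but they do not describe arbitrarily long times at fixed coupling. The closest result to ours is that of De Roeck, Huveneers, and Olla \cite{DRHO}, who proved subdiffusion in disordered chains with sparse interactions by exploiting rare insulating regions. As far as we know, a zero Drude weight has not been proved for any translation-invariant Hamiltonian chain of interacting particles, apart from chains that fall into finite pieces.

In the present work we settle this question for a class of chains of locally confined particles. Each particle is restricted to its own cell and exchanges energy with the particles in adjacent cells. Systems of this kind go back to \cite{BLPS} and were proposed in \cite{GG} as a route to Fourier's law. We require every second cell to contain a region that its neighbors cannot reach and that a particle crosses at constant velocity. This holds for the trapped particles of Ryals and Young \cite{RY}, for the square-strings model of Gilbert and Lefevere \cite{GL}, and for the one-dimensional version of the ball--piston gas of B\'alint \emph{et al.}\ \cite{BGNST}, under the geometric conditions listed in \S\ref{sec: examples}. For these chains we prove that
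\beq
\sigma^2(t)\le \frac{C\,t^2}{\log t}
\label{eq: headline}
\eeq
for all large $t$, at every temperature. No ergodicity or mixing is assumed. We do not prove Fourier's law for these chains, and \eqref{eq: headline} is far from the linear growth that is expected.

Several ingredients of the proof are familiar. Decomposing a one-dimensional system into temporarily isolated clusters is an idea of Sinai \cite{Sinai}. Slow particles are known to obstruct rapid mixing in related models \cite{LY}. Writing the current as a time derivative plus a remainder is the strategy of \cite{DRH}. In our setting, however, the obstacles that last for a time $\tau$ are a distance of order $\tau$ apart, so those of any one lifetime give only a ballistic bound. The new step is to show that the remainders belonging to different lifetimes are exactly orthogonal. Averaging them gains the logarithm in \eqref{eq: headline}.

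Section \ref{sec: method} states and proves a general bound in terms of the time that a single particle spends out of reach of its neighbors. Section \ref{sec: models} describes the models. Section \ref{sec: bounds} derives \eqref{eq: headline} and other transport bounds, and \S\ref{sec: con} summarizes what is proved and what remains open. The equilibrium estimates that we need are proved in Appendix \ref{app: static}.

\section{\label{sec: method}Bounding energy transport using sheltered particles}

Consider a chain of $N$ particles with free ends. Particle $x$ has mass $m_x$, momentum $p_x$, and position $q_x$ in a cell $\Omega_x$, which is either an open subset of a Euclidean space or a circle. The Hamiltonian is $H=\sum_x e_x$, where
\beq
e_x=h_x+V_x(q_x,q_{x+1}),\qquad h_x=\frac{|p_x|^2}{2m_x}+U_x(q_x),
\eeq
and $V_N=0$. The potentials $U_x$ and $V_x$ are nonnegative. The value $V_x=+\infty$ denotes a hard constraint, and constraints and cell walls act by elastic reflection. We assume that the flow $\Phi_t$ is defined for all time from almost every initial state, is reversible, and preserves phase space volume, and likewise for a particle in an isolated cell. This is standard for smooth confining potentials and for billiards with piecewise smooth boundaries \cite{CFS}.

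Let $\nu_x$ be the probability measure proportional to $e^{-\beta h_x}dq_x\,dp_x$. The Gibbs measure
\beq
\mu=\frac1{\mathcal Z}\prod_x e^{-\beta V_x}\;\bigotimes_x\nu_x
\label{eq: Gibbs}
\eeq
is invariant under $\Phi_t$. Expectations are taken with respect to $\mu$, and $\|\cdot\|$ is the norm of $L^2(\mu)$.

The main bound is stated in \S\ref{sec: statement}. Its proof occupies \S\S\ref{sec: balance}--\ref{sec: combine}.

\subsection{\label{sec: statement}Shelters and the main bound}

We call the even sites \emph{gates}. A \emph{shelter} for a gate $g$ is an open set $Z_g\subset\Omega_g$ such that $V_{g-1}$ and $V_g$ vanish whenever $q_g\in Z_g$, wherever the neighbors may be. While $q_g\in Z_g$, particle $g$ moves as it would in an isolated cell, and the energy $\sum_{x<g}e_x$ is constant.

For a state $(q_g,p_g)$ with $q_g\in Z_g$, let $T^+$ be the time until the isolated particle leaves $Z_g$, and let $T^-$ be the time since it entered. Both are set to zero outside the shelter. The \emph{sojourn time} $T=T^++T^-$ is constant during each visit to the shelter. Reversing $p_g$ exchanges $T^+$ and $T^-$.

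We assume that every gate has a shelter, and that there are positive constants $\eta,\varepsilon,\tau_0$ such that
\beq
\nu_g(q_g\in Z_g)\ge\eta,\qquad \nu_g(T>2\tau_0)\le\eta/2,\qquad \int e^{\varepsilon h_x}d\nu_x\le2
\label{eq: hyp}
\eeq
for all gates $g$ and sites $x$. Let $\tau_k=2^k\tau_0$ for $k\ge0$, and say that a gate is in \emph{class $k$} if $2\tau_k<T\le4\tau_k$. Define
\beq
\pi_k=\inf_g\,\nu_g\big(2\tau_k<T\le4\tau_k\big),\qquad
\Lambda(t)=\sum_{k:\,\tau_k\le t}(\tau_k\pi_k)^2 .
\label{eq: Lambda}
\eeq
These quantities involve only the motion of one particle in one cell.

For real weights $\varphi_1,\dots,\varphi_N$, let
\beq
Y=\sum_{x=1}^N\varphi_xe_x,\qquad \D(\varphi)=\sum_{x=1}^{N-1}(\varphi_{x+1}-\varphi_x)^2 .
\eeq

\paragraph{Main bound.}
\emph{Under the assumptions \eqref{eq: hyp} there is a constant $C$, depending only on $\beta$, $\eta$, and $\varepsilon$, such that}
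\beq
\|Y\circ\Phi_t-Y\|^2\le C\,\D(\varphi)\,\frac{t^2}{\Lambda(t)}
\label{eq: main}
\eeq
\emph{for every $N$, every $\varphi$, and every $t$ with $\Lambda(t)>0$.}

\subsection{\label{sec: balance}Energy balance between closed gates}

Fix $k$ with $\pi_k>0$ and a time $s\in[0,\tau_k]$. Define two random sets of gates,
\beq
B^\pm=\{g:\ g\text{ is in class }k\text{ and }T^\pm>s\}.
\eeq
A gate in $B^+$ stays in its shelter during $[0,s]$, after which it is still in class $k$ and has $T^->s$. The same reasoning applies backward in time, so
\beq
B^-\circ\Phi_s=B^+ .
\label{eq: same gates}
\eeq
Every state in class $k$ has $T^+>s$ or $T^->s$, and these two events have equal $\nu_g$-measure. Hence
\beq
\pi_k/2\le\nu_g(g\in B^\pm)\le\eta/2.
\label{eq: gate prob}
\eeq

For a set $B$ of gates, let $b(x)$ be the largest element of $B\cup\{1\}$ not exceeding $x$, and let
\beq
W_B=\sum_x\big(\varphi_x-\varphi_{b(x)}\big)e_x .
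\label{eq: W}
\eeq
The difference $Y-W_B$ is a linear combination of $H$ and the energies $\sum_{x<g}e_x$ with $g\in B$. It is therefore constant as long as all gates in $B$ are sheltered. Together with \eqref{eq: same gates}, this gives
\beq
Y\circ\Phi_s-Y=W_{B^-}\circ\Phi_s-W_{B^+}.
\label{eq: uncentered}
\eeq

Reversing all momenta preserves $\mu$ and every $e_x$, and it exchanges $B^+$ and $B^-$. The conditional mean $c(B)=\E[W_B\mid B^\pm=B]$ is thus the same for both signs. We set
\beq
M^\pm_{k,s}=W_{B^\pm}-c(B^\pm).
\eeq
By \eqref{eq: same gates} the subtracted terms cancel in \eqref{eq: uncentered}, so
\beq
Y\circ\Phi_s-Y=M^-_{k,s}\circ\Phi_s-M^+_{k,s}.
\label{eq: balance}
\eeq

Estimating $M^\pm_{k,s}$ requires no dynamics. The gaps in $B^\pm$ have length at most of order $1/\pi_k$, and the energies are weakly correlated once $B^\pm$ is given. In Appendix \ref{app: static} we deduce from \eqref{eq: gate prob} that
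\beq
\|M^\pm_{k,s}\|\le K/\pi_k,\qquad K^2=C_0\,\D(\varphi),
\label{eq: static}
\eeq
where $C_0$ depends only on $\beta$, $\eta$, and $\varepsilon$. Invariance of $\mu$ then gives
\beq
\|Y\circ\Phi_s-Y\|\le2K/\pi_k\qquad\text{for }0\le s\le\tau_k.
\label{eq: one scale}
\eeq
In the models of \S\ref{sec: models} the probability $\pi_k$ is of order $1/\tau_k$, so \eqref{eq: one scale} alone allows ballistic transport.

\subsection{\label{sec: aux}An auxiliary function for each time scale}

Write $M_k^\pm$ for $M^\pm_{k,s}$ with $s=\tau_k$, and define
\beq
R_k=\frac{M_k^--M_k^+}{\tau_k},\qquad
G_k=\frac1{\tau_k}\int_0^{\tau_k}(Y-M_k^-)\circ\Phi_s\,ds-Y.
\eeq
The estimates \eqref{eq: static} and \eqref{eq: one scale} imply
\beq
\|R_k\|\le\frac{2K}{\tau_k\pi_k},\qquad \|G_k\|\le\frac{3K}{\pi_k}.
\label{eq: RG}
\eeq
According to \eqref{eq: balance}, the function $F=Y-M_k^-$ satisfies $F\circ\Phi_{\tau_k}-F=\tau_kR_k$. Since $Y+G_k$ is the average of $F\circ\Phi_s$ over $0\le s\le\tau_k$, we find for every $t>0$ that
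\beq
(Y+G_k)\circ\Phi_t-(Y+G_k)=\frac1{\tau_k}\int_0^t\big(F\circ\Phi_{s+\tau_k}-F\circ\Phi_s\big)\,ds=\int_0^tR_k\circ\Phi_s\,ds.
\label{eq: cohomology}
\eeq
Thus the current $\frac{d}{dt}Y$ differs from $R_k$ by the time derivative of the auxiliary function $G_k$, and this is true for each $k$ separately.

\subsection{\label{sec: combine}Combining time scales by partial time reversal}

Let $\Theta_k$ be the map of phase space that reverses the momentum of every gate in class $k$ and changes nothing else. Each class is invariant under momentum reversal, so $\Theta_k$ is a volume-preserving involution. It preserves every $e_x$ and hence preserves $\mu$. It exchanges the two sets $B^\pm$ defined from class $k$, so it exchanges $M_k^+$ and $M_k^-$. Because the classes are disjoint, it does not change the sets defined from any other class $l$. Consequently $R_k\circ\Theta_k=-R_k$ and $R_l\circ\Theta_k=R_l$, which gives
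\beq
\E[R_kR_l]=0\qquad\text{for }k\neq l.
\label{eq: orthogonal}
\eeq
The map $\Theta_k$ is not a symmetry of the dynamics. It does not need to be, since \eqref{eq: orthogonal} concerns a single instant.

Now fix $t$. For the indices $k$ with $\tau_k\le t$ and $\pi_k>0$, take the weights $w_k=(\tau_k\pi_k)^2/\Lambda(t)$, which sum to one. Let $R=\sum_kw_kR_k$ and $G=\sum_kw_kG_k$. By \eqref{eq: RG} and \eqref{eq: orthogonal},
\beq
\|R\|^2=\sum_kw_k^2\|R_k\|^2\le\frac{4K^2}{\Lambda(t)}.
\eeq
The Cauchy--Schwarz inequality and $\sum_k\tau_k^2\le\frac43t^2$ give
\beq
\|G\|\le\frac{3K}{\Lambda(t)}\sum_k\tau_k\,(\tau_k\pi_k)\le\frac{2\sqrt3\,Kt}{\sqrt{\Lambda(t)}}.
\eeq
Averaging the identities \eqref{eq: cohomology} with the weights $w_k$, and using the invariance of $\mu$ once more, we obtain
\beq
\|Y\circ\Phi_t-Y\|\le t\|R\|+2\|G\|\le\frac{9Kt}{\sqrt{\Lambda(t)}}.
\eeq
This proves \eqref{eq: main} with $C=81C_0$.

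\section{\label{sec: models}Locally confined particles: models and sojourn times}

Section \ref{sec: corridor} gives a geometric condition under which $\Lambda(t)$ diverges, and \S\ref{sec: examples} lists chains that satisfy it. Section \ref{sec: no cuts} shows for the simplest of them that the chain does not fall into pieces.

\subsection{\label{sec: corridor}Corridors}

We call a shelter a \emph{corridor} if it has the form $\{|q^1|<a\}$ for some coordinate $q^1$ of the cell, and the velocity $v=p^1/m$ is constant while the particle is inside. The sojourn time is then $T=2a/|v|$.

Suppose that the cells and potentials repeat with period one or two, that the gates have corridors, and that all masses lie in a fixed compact subset of $(0,\infty)$. Suppose also that the cells have finite volume. Under $\nu_g$ the velocity $v$ is Gaussian and independent of position, so \eqref{eq: hyp} holds for every $\beta>0$ with suitable $\eta$, $\varepsilon$, and $\tau_0$. A sheltered gate is in class $k$ when
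\beq
\frac{a}{2\tau_k}\le|v|<\frac a{\tau_k}.
\eeq
The density of $v$ is bounded below on $|v|\le a/\tau_0$, so $\tau_k\pi_k$ is bounded below by a positive constant independent of $k$. It follows that there are $c>0$ and $t_0\ge2$, independent of $N$, such that
\beq
\Lambda(t)\ge c\log t\qquad\text{for }t\ge t_0.
\label{eq: log}
\eeq

\subsection{\label{sec: examples}Examples}

Each of the following chains satisfies the conditions of \S\ref{sec: corridor}.

\paragraph{Hard particles in overlapping cells.}
Point particles at positions $\ell x+q_x$ on a line, with $|q_x|<1$ and $1<\ell<2$, collide elastically with their neighbors and with the ends of their own intervals. The constraint is $q_x-q_{x+1}\le\ell$, and $\{|q|<\ell-1\}$ is a corridor. The masses may be equal or unequal. Numerical evidence for Fourier's law in chains of this type is reported in \cite{RY}.

\paragraph{Square-strings model.}
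Particles move freely in the square $(-1,1)^2$ subject to $|q_{x+1}-q_x|\le\ell$, as in \cite{GL}. Neighbors interact when $\ell<\sqrt8$. If also $\ell>\sqrt5$, the strip $\{|q^1|<a\}$ is a corridor for any $a>0$ with $(1+a)^2+4<\ell^2$.

\paragraph{Ball--piston chain.}
Odd sites hold balls in dispersing billiard cells. Even sites hold pistons that move freely on intervals and enter the adjacent cells only near the ends of their travel \cite{BGNST}. The middle of each interval is a corridor.

\paragraph{Smooth anharmonic chains.}
Let $H=\sum_x\big[\frac12p_x^2+U(q_x)+V(q_{x+1}-q_x)\big]$ with $U$ and $V$ smooth and nonnegative. Suppose that $U$ diverges at $\pm1$ and vanishes on $[-a,a]$, and that $V$ vanishes on $[-1-a,1+a]$. Then $(-a,a)$ is a corridor.

\subsection{\label{sec: no cuts}Absence of permanent cuts}

A bound on transport would be uninteresting if some bonds never acted. In this subsection we prove that for hard particles in overlapping cells, with any $N$ and any masses, every pair of neighbors almost surely collides infinitely often.

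Fix $n$, and first let particles $1,\dots,n$ and particles $n+1,\dots,N$ evolve as two separate chains, each with its own Gibbs measure. Let $f(t)$ be the indicator of $q_n(t)>\ell/2$, and let $g(t)$ be the indicator of $q_{n+1}(t)<-\ell/2$. Their time averages $\overline f$ and $\overline g$ exist almost surely, and we claim that both are positive. The set $S$ of states with $\overline f=0$ is invariant. By the ergodic theorem $f$ integrates to zero over $S$, so on almost every trajectory in $S$ particle $n$ never reaches its right wall. All impulses on it then point to the right, and $p_n$ is nondecreasing. Invariance of the measure forces $p_n$ to be constant, and confinement forces $p_n=0$. Thus $S$ is a null set. The argument for $\overline g$ is symmetric.

Suppose now that in the full chain particles $n$ and $n+1$ collide only finitely often with positive probability. By invariance of $\mu$, with positive probability they have no collision at any $t>0$. For a set of initial states of positive volume, the separate chains therefore satisfy $f(t)g(t)=0$ for all $t>0$. Multiplying all momenta of the right chain by $\lambda>0$ replaces $g(t)$ by $g(\lambda t)$. Fubini's theorem in polar coordinates then provides two trajectories with $\overline f,\overline g>0$, and a bounded set $I\subset(0,\infty)$ of positive length, such that
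\beq
f(t)\int_Ig(\lambda t)\,d\lambda=0\qquad\text{for all }t>0.
\eeq
As $t\to\infty$ the integral tends to $\overline g\,|I|>0$. This is immediate when $I$ is an interval, and it follows in general because $0\le g\le1$. Hence $f(t)=0$ for all large $t$, contradicting $\overline f>0$.

\section{\label{sec: bounds}Subballistic bounds}

In \S\S\ref{sec: Drude}--\ref{sec: junction} we apply the main bound to any chain satisfying the conditions of \S\ref{sec: corridor}. In \S\ref{sec: weak} we apply it to chains with longer sojourns. Constants may depend on the model and on $\beta$, but not on $N$ or $t$.

\subsection{\label{sec: Drude}Vanishing of the Drude weight}

Taking $\varphi_x=x$ gives $\D(\varphi)=N-1$. Then \eqref{eq: main} and \eqref{eq: log} imply
\beq
\frac1N\,\E\bigg[\Big(\sum_{x=1}^Nx\,\big[e_x(t)-e_x(0)\big]\Big)^2\bigg]\le\frac{Ct^2}{\log t}
\eeq
for every $N$ and all $t\ge t_0$. This proves \eqref{eq: headline}, so the Drude weight is zero.

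The same bound determines the linearized hydrodynamics of the energy on the Euler scale. Let $\psi$ be smooth and compactly supported, and take $\varphi_x=n^{-1/2}\psi(x/n)$. Then $Y-\E Y$ is the energy fluctuation field on the length scale $n$, and $\D(\varphi)=O(n^{-2})$. Its mean square change in time $t$ is $O\big(t^2/(n^2\log t)\big)$.The field is thus asymptotically constant at times of order $n$, and indeed up to times $o(n\sqrt{\log n})$.

\subsection{\label{sec: junction}Heat flow between two half-chains}

Let $L=\sum_{x\le x_0}e_x$ be the energy to the left of a given bond, and let $Q(t)=L-L\circ\Phi_t$ be the heat that crosses this bond by time $t$. Start the chain from the measure $\mu_\delta\propto e^{\delta L}\mu$, in which the left part has inverse temperature $\beta-\delta$. We show that
\beq
0\le\frac1t\,\frac{d}{d\delta}\bigg|_{\delta=0}\int Q(t)\,d\mu_\delta\le\frac{C}{\sqrt{\log t}}
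\label{eq: junction}
\eeq
for $t\ge t_0$, uniformly in $N$ and $x_0$. The linear response of the heat current therefore tends to zero, even if both parts are made infinitely long first.

By invariance of $\mu$, the derivative in \eqref{eq: junction} equals $\Cov(L,Q)=\frac12\|Q\|^2$. Choose an integer $n\ge1$. Let $\varphi_x$ equal 1 for $x\le x_0$, equal 0 for $x\ge x_0+n$, and be linear in between. Then $\D(\varphi)\le1/n$. The difference $Y-L$ involves at most $n$ sites, so $\Var(Y-L)\le Cn$ by \eqref{eq: moments} and \eqref{eq: cond var} with all $A_g$ empty. Therefore
\beq
\|Q(t)\|\le2\sqrt{\Var(Y-L)}+\|Y\circ\Phi_t-Y\|\le C\sqrt n+\frac{Ct}{\sqrt{n\log t}}.
\eeq
The choice $n=\lceil t/\sqrt{\log t}\,\rceil$ gives $\|Q(t)\|^2\le Ct/\sqrt{\log t}$, which proves \eqref{eq: junction}.

\subsection{\label{sec: weak}Bounded conductivity under weak confinement}

Consider unit masses on the real line with pinning potential $U(q)=\frac b2\log(1+q^2)$. Let the interaction be any smooth nonnegative function that vanishes unless $|q_x|\le1$ and $|q_{x+1}|\le1$. We prove that for $1<\beta b<2$ and large $t$,
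\beq
\sigma^2(t)\le C\,t^{2\beta b-2}.
\label{eq: power}
\eeq
In particular $\sigma^2(t)/t$ is bounded when $\beta b\le3/2$, and it tends to zero when $\beta b<3/2$.

The set $Z=\{|q|>1\}$ is a shelter, every sojourn is finite, and \eqref{eq: hyp} holds because $\beta b>1$. An excursion of energy $E$ turns at a distance $q_E=(e^{2E/b}-1)^{1/2}$ from the origin and lasts for a time
\beq
T(E)=2q_E\int_{1/q_E}^1\left[b\log\frac{1+q_E^2}{1+q_E^2s^2}\right]^{-1/2}ds.
\eeq
The integrand is at most $[b\log(2/(1+s^2))]^{-1/2}$, which is integrable. By dominated convergence, $T(E)e^{-E/b}$ has a positive limit as $E\to\infty$. For large $k$, the energies in class $k$ thus include an interval of length $\frac b2\log2$ on which $e^{E/b}$ is comparable to $\tau_k$. In the shelter, the distribution of $E$ under $\nu_g$ is proportional to $T(E)e^{-\beta E}dE$. Hence $\pi_k\ge c\,\tau_k^{1-\beta b}$. The last term of \eqref{eq: Lambda} alone gives $\Lambda(t)\ge c\,t^{4-2\beta b}$, and \eqref{eq: power} follows from \eqref{eq: main}.

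\section{\label{sec: con}Conclusions}

We have bounded energy transport in Hamiltonian chains using only equilibrium estimates and the motion of one particle in an isolated cell. The results are collected in table \ref{tab: summary}. For chains with corridors they exclude ballistic energy transport in equilibrium at every temperature. This did not require classifying the conserved quantities. Hard particles of equal mass conserve $\sum_xF(|p_x|)$ for every function $F$, and the bound applies to them all the same.

\begin{table}[ht]
\begin{center}
\caption{\label{tab: summary}Bounds on the spreading of energy, as measured by \eqref{eq: sigma}.}
\begin{tabular}{llll}
Chain & $\pi_k$ at least of order & $\sigma^2(t)$ at most of order & Consequence\\
\hline
Corridors, any $\beta$ & $\tau_k^{-1}$ & $t^2/\log t$ & zero Drude weight\\
Weak confinement, $\frac32<\beta b<2$ & $\tau_k^{1-\beta b}$ & $t^{2\beta b-2}$ & zero Drude weight\\
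Weak confinement, $1<\beta b\le\frac32$ & $\tau_k^{1-\beta b}$ & $t^{2\beta b-2}$ & bounded conductivity
\end{tabular}
\end{center}
\end{table}

The main remaining challenge is the gap between $t^2/\log t$ and the linear growth predicted by Fourier's law. We have proved no lower bound on $\sigma^2$, and our estimates do not cover finite temperature differences or steady states between thermostats. The method is also restricted to one-dimensional chains with sufficiently long sojourns. For discs in dispersing cells \cite{BLPS,GG}, slow particles have probability of order $\tau^{-2}$, which is too small to make $\Lambda$ diverge. Chains such as the $\phi^4$ lattice have no shelters at all. Excluding ballistic transport in those systems seems to require information about the interacting dynamics.

\appendix

\section{\label{app: static}Equilibrium estimates}

Here we prove \eqref{eq: static}. Throughout, $C$ depends only on $\beta$, $\eta$, and $\varepsilon$. For each gate let $A_g$ be a measurable set of sheltered states with $\nu_g(A_g)\le\eta/2$, and let $B$ be the set of gates whose states lie in $A_g$.

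\paragraph{Moments of the energy.}
We first show that
\beq
\E\,e_x^4\le C .
\label{eq: moments}
\eeq
Choose an even $g\ge0$ such that $x,x+1\in\{g,g+1,g+2\}$, and let $J$ consist of those of these three sites that belong to the chain. Let $\mathcal Z'$ be the normalization in \eqref{eq: Gibbs} with all bonds touching $J$ omitted. Each such bond ends at a gate in $J$, and there are at most two of these gates. Restricting them to their shelters shows that $\mathcal Z\ge\eta^2\mathcal Z'$. Since all interactions are nonnegative,
\beq
\E\,e_x^4\le\frac{\mathcal Z'}{\mathcal Z}\int\sup_{V\ge0}\big[(h_x+V)^4e^{-\beta V}\big]\,d\nu_x\le C.
\eeq

\paragraph{Conditional variances.}
Next we show that for any coefficients $c_x$ depending only on $B$,
\beq
\Var\Big(\sum_xc_xe_x\;\Big|\;B\Big)\le C\sum_xc_x^2\,\E[e_x^2\mid B].
\label{eq: cond var}
\eeq
In this paragraph all probabilities are conditional on $B$. The conditioning restricts each gate separately, so the states still form a Markov chain in $x$.

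Fix a gate $g<N$. Given all other sites, it is sheltered with probability at least $\alpha=\eta/2$. Indeed, the probability is one if $g\in B$. Otherwise the unnormalized conditional measure has total mass at most one, and its sheltered part has mass at least $\eta-\nu_g(A_g)$. Given that $g$ is sheltered, the sites to its right are independent of those to its left. The conditional law of the right side given the left side therefore has the form $\alpha\rho+(1-\alpha)P$, where $\rho$ is a fixed probability measure and $P$ is a Markov kernel. If $F$ has mean zero and depends only on sites to the right of $g$, then
\beq
\Var\big(\E[F\mid\text{sites left of }g]\big)=(1-\alpha)^2\Var(PF)\le(1-\alpha)^2\,\E\,P(F^2)\le(1-\alpha)\Var F.
\eeq
This conditional expectation depends only on site $g-1$, so the estimate can be repeated at gate $g-2$, and so on. For $x<y$ there are at least $(y-x-3)/2$ gates strictly between $x+1$ and $y$. With $\theta=(1-\alpha)^{1/4}$ we conclude that
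\beq
|\Cov(e_x,e_y)|\le\theta^{|x-y|-3}\sqrt{\Var e_x\,\Var e_y}
\eeq
for all $x$ and $y$. Summing over $x$ and $y$ gives \eqref{eq: cond var}.

\paragraph{Gaps between gates.}
Suppose in addition that $\nu_g(A_g)\ge\pi_k/2$ for every gate, as in \eqref{eq: gate prob}. Given the odd sites, the gates are independent. Each belongs to $B$ with probability at least $\pi_k/2$, because its interaction factors equal one on $A_g$ and are at most one elsewhere. If the distance $r_x=x-b(x)$ is at least $j$, then $\lfloor j/2\rfloor$ specified gates are not in $B$. Hence
\beq
\mu(r_x\ge j)\le2e^{-\pi_kj/4},\qquad \E\,r_x^4\le C\pi_k^{-4}.
\eeq
H\"older's inequality and \eqref{eq: moments} now give
\beq
\E\big[e_x^2\,r_x\,\mathbf 1_{r_x\ge j}\big]\le(\E\,e_x^4)^{1/2}(\E\,r_x^4)^{1/4}\mu(r_x\ge j)^{1/4}\le\frac C{\pi_k}\,e^{-\pi_kj/16}.
\label{eq: gap}
\eeq
By the Cauchy--Schwarz inequality, the coefficients $c_x=\varphi_x-\varphi_{b(x)}$ in \eqref{eq: W} satisfy
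\beq
c_x^2\le r_x\sum_{j=1}^{x-1}\mathbf 1_{r_x\ge j}\,(\varphi_{x-j+1}-\varphi_{x-j})^2 .
\eeq
Inserting this in \eqref{eq: cond var}, taking expectations, and applying \eqref{eq: gap}, we obtain
\beq
\E\Var(W_B\mid B)\le\frac C{\pi_k}\,\D(\varphi)\sum_{j\ge1}e^{-\pi_kj/16}\le\frac{C\,\D(\varphi)}{\pi_k^2}.
\eeq
When $B=B^\pm$ the left side is $\|M^\pm_{k,s}\|^2$, so \eqref{eq: static} is proved.

\end{document}
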